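\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oZ}{\overline{\Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
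\newcommand{\p}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title[Local indecomposability when the class group is non-zero]{Local indecomposability when the class group does not vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castella and Wang-Erickson proved that, in the congruence class of a CM form, the vanishing of a certain class group forces every ordinary $p$-adic eigenform whose Galois representation splits at $p$ to have complex multiplication. We prove the converse, allowing in the level auxiliary primes that leave the class group condition unchanged. When the class group is non-zero, which happens in some congruence class for every $p\geq 5$, there are infinitely many locally split $p$-adic eigenforms without complex multiplication.

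For classical forms we remove the class group hypothesis for almost all nebentypus characters supported at Taylor--Wiles primes, in all weights at once. A version of this holds without any congruence to a CM form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $f$ be a $p$-ordinary cuspidal eigenform of weight $k\geq2$. On a decomposition group $G_p$, its Galois representation $\rho_f$ is an extension of one character by another. The extension splits if $f$ has complex multiplication (CM). Greenberg (see \cite[Question 1]{GV04}) and, in another form, Coleman \cite{Col} asked about the reverse implication:
\begin{equation}\tag{CG}
\rho_f|_{G_p}\text{ splits}\quad\overset{?}{\Longrightarrow}\quad f\text{ has CM}.
\end{equation}

Weight $2$ is treated by Serre \cite{Ser}, Hida \cite{Hid13} and Zhao \cite{Zha}. In higher weight the question is open. Ghate and Vatsal \cite{GV04} showed, under mild assumptions, that a Hida family contains only finitely many exceptions. Castella and Wang-Erickson \cite[Thm.~1.3.1]{CWE} considered forms of minimal level that are congruent to a CM form. They proved the implication there, even for arbitrary $p$-adic weights, provided that a piece $X(\psi^-)$ of a class group vanishes. Deo and Wiese \cite[Thm.~1.8]{DW} extended the classical case to many non-minimal levels, and Maksoud \cite{Mak} recently found a residually reducible analogue. Both also assume that a class group vanishes.

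This paper concerns the case $X(\psi^-)\neq0$. In that case \cite[Thm.~1.3.4]{CWE} provides a locally split non-CM \emph{generalized} eigenform \emph{modulo $p$}, that is, a tangent vector. This leaves open whether the class group has any bearing on eigenforms in characteristic zero.

Our main result, Theorem \ref{thm:main}, says that it does. Once the level may contain primes that satisfy no level-raising congruence, the vanishing of $X(\psi^-)$ is \emph{equivalent} to the statement that all locally split $p$-adic eigenforms have CM. We also show that $X(\psi^-)\neq0$ occurs for each $p\geq5$; no example was known in \cite[Rem.~1.8.1]{CWE}. So at these levels the hypothesis cannot be removed for $p$-adic weights. For classical weights, Theorems \ref{thm:CM} and \ref{thm:general} remove it for almost all nebentypus characters at the auxiliary primes.

\subsection{Setup}\label{ss:setup}

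\subsubsection{The congruence class}

Fix $p\geq5$ and an ordinary cuspidal eigenform $\bar f$ modulo $p$, with Galois representation $\bar\rho:G_\Q\to\GL_2(\F)$ of prime-to-$p$ conductor $N$. We take the finite field $\F$ to contain the eigenvalues of all elements of the image, and put $W=W(\F)$. We number our hypotheses as in \cite{CWE}, and always assume:
\begin{enumerate}
\item[(1')] $\bar\rho|_{G_p}\simeq\bar\eta_{p,1}\oplus\bar\eta_{p,2}$, where $\bar\eta_{p,2}$ is unramified and sends Frobenius to $a_p(\bar f)$;
\item[(2')] $\bar\eta_{p,1}\neq\bar\eta_{p,2}$;
\item[(3')] $\bar\rho|_{G_{\Q(\mu_p)}}$ is absolutely irreducible.
\end{enumerate}

An \emph{eigenform} will mean a $p$-ordinary $p$-adic cuspidal eigenform $g$, of any tame level and any $p$-adic weight, such that $\rho_g$ lifts $\bar\rho$ and $a_p(g)$ lifts $a_p(\bar f)$. It is \emph{locally split} if $\rho_g|_{G_p}$ is a sum of two characters. It \emph{has CM} if $\rho_g$ is isomorphic to its twist by an odd quadratic character. It is \emph{minimal} at a prime $\ell\neq p$ if the image $\rho_g(I_\ell)$ of inertia is finite of order prime to $p$.

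\subsubsection{The residually CM case}

The setting of \cite{CWE} is the following. It implies (1')--(3').
\begin{enumerate}
\item[(0)] $\bar\rho\simeq\Ind_K^\Q\bar\psi$ for an imaginary quadratic field $K$;
\item[(1)] $p=\p\p^*$ splits in $K$, and $\bar\psi$ is unramified at $\p^*$ with Frobenius value $a_p(\bar f)$;
\item[(2)] $\bar\psi^-:=\bar\psi/\bar\psi^c$ is non-trivial on $G_\p$, where $c$ is complex conjugation;
\item[(3)] $\bar\psi^-$ has order at least $3$;
\item[(4)] the prime-to-$p$ conductor of $\bar\psi$ is coprime to its complex conjugate.
\end{enumerate}
Write $\psi,\psi^-$ for the Teichm\"uller lifts and $K(\psi^-)$ for the field cut out by $\psi^-$. Let $X(\psi^-)$ be the $\bar\psi^-$-isotypical part of $\mathrm{Cl}(K(\psi^-))\otimes\F$.

Call a prime $\ell\neq p$ \emph{neutral} if, at each prime of $K$ above $\ell$, the restriction of $\bar\psi^-$ to the decomposition group differs from the mod $p$ cyclotomic character $\omega$.

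\subsubsection{Auxiliary primes}

A \emph{Taylor--Wiles prime} is a prime $q\nmid N$ with $q\equiv1\pmod p$ such that $\bar\rho|_{G_q}$ is a sum of two distinct characters. We order these once and for all as $\bar\eta_{q,1},\bar\eta_{q,2}$. Under (0), we call $q$ \emph{split} if it splits in $K$. Split Taylor--Wiles primes are neutral.

Let $\Delta_q$ be the maximal $p$-quotient of $(\Z/q\Z)^\times$, and let $\Delta_Q=\prod_{q\in Q}\Delta_q$ for a finite set $Q$ of Taylor--Wiles primes. Every lift of $\bar\rho|_{G_q}$ is a sum $\eta_{q,1}\oplus\eta_{q,2}$ of lifts of the two characters \cite[Lem.~2.44]{DDT}. For an eigenform $g$, the restrictions $(\eta_{q,1}/\eta_{q,2})|_{I_q}$ thus define a character $\chi$ of $\Delta_Q$, which we call the \emph{type} of $g$. After a twist making the $\eta_{q,2}$ unramified, it is the $Q$-part of the nebentypus.

\subsection{Results, Part I}

\begin{thm}\label{thm:main}
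Assume (0)--(4). The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X(\psi^-)=0$.
\item Every locally split eigenform that is minimal at all non-neutral primes $\ell\neq p$ has CM.
\end{enumerate}
If they fail, then (ii) has infinitely many counterexamples, no two of which are twists of each other.
\end{thm}

The implication (i)$\Rightarrow$(ii) is due to \cite{CWE} at minimal level, and essentially to \cite{DW} in general; we include a short proof. The converse is the new part. It follows from a more precise statement.

\begin{thm}\label{thm:proportion}
Assume (0)--(4) and $X(\psi^-)\neq0$. There is $\epsilon_0>0$ such that, for each large $n$, there is a finite set $Q_0$ of split Taylor--Wiles primes $\equiv1\pmod{p^n}$ with the following property. For every finite set $Q\supset Q_0$ of such primes, a proportion at least $\epsilon_0$ of the characters $\Delta_Q\to\mu_{p^n}$ occur as the type of a locally split eigenform that is minimal outside $Q$ and does not have CM.
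\end{thm}

Combining Theorem \ref{thm:main} with the examples of \S\ref{ss:examples} gives an unconditional consequence.

\begin{cor}
For every $p\geq5$ there is a congruence class satisfying (0)--(4) in which statement (ii) of Theorem \ref{thm:main} is false. In particular, the extension of (CG) to $p$-adic weights fails among forms congruent to a CM form.
\end{cor}

This does not contradict (CG), since nothing forces these weights to be integers.

\subsection{Results, Part II}

Let $\cQ$ be an infinite set of Taylor--Wiles primes. We say that a property holds for \emph{almost all $\chi$ over $\cQ$} if the proportion of characters $\chi$ of $\Delta_Q$ for which it holds tends to $1$ along the directed set of finite subsets $Q\subset\cQ$. In particular, it then tends to $1$ for $Q=\{q\in\cQ:q\leq x\}$ as $x\to\infty$. Fix an integer $\alpha\geq1$.

\begin{thm}\label{thm:CM}
Assume (0)--(4). For almost all $\chi$ over the set of split Taylor--Wiles primes, (CG) holds for every classical eigenform of type $\chi$, of any weight $k\geq2$, that is minimal outside $Q$ and has level not divisible by $p^{\alpha+1}$.
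\end{thm}

If all Taylor--Wiles primes are used, one can also drop the CM congruence and minimality.

\begin{thm}\label{thm:general}
Assume only (1')--(3'). Let $\Sigma\not\ni p$ be any finite set of primes containing those dividing $N$. For almost all $\chi$ over the set of Taylor--Wiles primes outside $\Sigma$, there is no locally split classical eigenform of type $\chi$, of any weight $k\geq2$, whose level is supported on $\Sigma\cup Q\cup\{p\}$ and is not divisible by $p^{\alpha+1}$.
\end{thm}

In both theorems the exceptional set of characters is independent of $k$. By comparison, \cite{GV04} allows finitely many unspecified exceptions for each $\chi$. The statements are not vacuous: by the freeness over $W[\Delta_Q]$ that underlies the Taylor--Wiles method, every type occurs in every weight.

\subsection{Method of proof}

Let $R_Q$ be the locally split deformation ring of Ghate--Vatsal \cite{GV11}, with ramification allowed at $Q$. It is finite over $W\lb T\rb[\Delta_Q]$, where $T$ is the weight variable. Let $J_Q$ be the ideal of its CM locus. The proof in \cite{CWE} computes $J_\emptyset/J_\emptyset^2$. We study $J_Q$ itself, and show that it is the cokernel of a \emph{square} matrix over $W\lb T\rb[\Delta_Q]$. If $X(\psi^-)\neq0$, then the determinant $\cB_Q$ is not a unit, and we look for eigenforms above the zeros of its specializations $\cB_\chi(T)$.

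Two things can go wrong. First, the zeros may come from the CM locus. We exclude this for almost all $\chi$ by choosing primes that make the presentation matrix of $J_Q/J_Q^2$ generic (\S\ref{ss:generic}). Second, $\cB_\chi$ may be a constant times a unit, because $R_\emptyset$ may have components of characteristic $p$. We show that the $\mu$-invariant of $\cB_\chi$ takes one fixed value for most $\chi$. A theorem of Warning then shows that the valuation of $\cB_\chi(0)$ exceeds that value for a positive proportion of $\chi$, which forces a zero.

The compactness argument of \S\ref{ss:count} is a form of Taylor--Wiles patching \cite{TW}. Choosing auxiliary primes at a point over a local field of characteristic $p$ goes back to Skinner--Wiles \cite{SW}. Kriz and Nordentoft \cite{KN} use the characters of $\prod_q\Delta_q$ as a ``horizontal'' weight space, in a similar spirit, to study $L$-values.

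\subsection{A question}

We do not prove (CG), and we do not prove the converse at tame level exactly $N$. Can one take $Q=\emptyset$ in Theorem \ref{thm:proportion}? Corollary \ref{cor:levelN} isolates the two possible obstructions. One would contradict the expected finiteness of an Iwasawa module discussed in \cite[\S1.4]{CWE}. The other would contradict a characteristic $p$ analogue of the theorem of Ghate--Vatsal.

\subsection{Examples}\label{ss:examples}

The following uses a classical way of producing ideal classes; compare \cite{AI}.

\begin{prop}
For every $p\geq5$ there is a pair $(K,\bar\psi)$ satisfying (0)--(4) with $X(\psi^-)\neq0$. For $p=5$ one can take $K=\Q(\sqrt{-1594319})$, with $\bar\psi$ cutting out the splitting field of $x^3-x-243$.
\end{prop}

\begin{proof}
The map $x\mapsto x^3-x$ is not injective on $\F_p$, so there are odd integers $b$ outside its image modulo $p$. For such $b$, let $L=\Q(\theta)$ with $\theta^3-\theta=b^p$. This is a complex cubic field in which $p$ is inert. The polynomial $x^3-x-b^p$ is not a cube modulo any prime, so no prime is totally ramified in $L$. Hence the Galois closure of $L$ is an unramified cubic extension of $K=\Q(\sqrt{4-27b^{2p}})$. A character $\bar\psi$ cutting it out satisfies (0)--(4), with $\bar\psi^-=\bar\psi^2$. Since $c$ acts on $\mathrm{Cl}(K)$ by inversion, it suffices to show that $p$ divides the class number of $L$.

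The elements $\theta,\theta-1,\theta+1$ are pairwise coprime with product $b^p$, so each generates the $p$th power of an ideal. As $L$ has unit rank $1$, it is enough that $\theta$ and $\theta-1$ be independent in $L^\times/L^{\times p}$. If $b$ is an indeterminate, adjoining $p$th roots of $\theta$ and $\theta-1$ gives an extension of $\Q(\theta)$ of degree $p^3$, hence an extension of $\Q(b)$ of degree $3p^2$. By Hilbert irreducibility, independence holds for all integers $b$ outside a set of density zero.

For $p=5$ take $b=3$. The polynomial has the simple root $7$ modulo $31$, where the fifth powers are $\pm1,\pm5,\pm6$. It has the simple root $6$ modulo $11$, where the fifth powers are $\pm1$. If $\theta^i(\theta-1)^j$ is a fifth power, the first prime gives $5\mid i$ and the second gives $5\mid i+j$.
\end{proof}

\subsection{Notation and conventions}

Homomorphisms, derivations and cochains are continuous, and ring maps and derivations are $W$-linear. We normalize $v_p(p)=1$, write $\phi$ for Euler's function, and put $h^i=\dim H^i$. We fix generators $\gamma_q\in\Delta_q$ and set $y_q=\gamma_q-1$. Let $\fg=\ad^0\bar\rho$. Under (0) we choose a basis in which $\bar\rho|_{G_K}$ is diagonal, and split $\fg=\ft\oplus\fn$ into diagonal and anti-diagonal matrices. Then $\ft$ is the quadratic character $\varepsilon_K$ of $K$, and $\fn\simeq\Ind_K^\Q\bar\psi^-$ is absolutely irreducible by (3).

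\section{Locally split deformations with auxiliary level}

In this section we set up the deformation rings and recall the standard facts about them. We treat two cases together: either $\Sigma$ is as in Theorem \ref{thm:general}, or (0)--(4) hold and $\Sigma=\emptyset$.

\subsection{The deformation ring}

Let $Q$ be a finite set of Taylor--Wiles primes outside $\Sigma$. Let $R_Q$ be the complete Noetherian local $W$-algebra representing the deformations $\rho$ of $\bar\rho$ such that
\begin{enumerate}[label=(\roman*)]
\item $\det\rho$ is the Teichm\"uller lift of $\det\bar\rho$;
\item $\rho|_{G_p}\simeq\eta_{p,1}\oplus\eta_{p,2}$, with $\eta_{p,i}$ lifting $\bar\eta_{p,i}$;
\item $\rho(I_\ell)\to\bar\rho(I_\ell)$ is bijective for $\ell\notin\Sigma\cup Q\cup\{p\}$.
\end{enumerate}
For representability see \cite[Prop.~3.1]{GV11}. Write $\rho_Q$ for the universal deformation. Put $\Lambda=W\lb 1+p\Z_p\rb=W\lb T\rb$ and $\Lambda_Q=\Lambda[\Delta_Q]$. The restrictions to inertia of $\eta_{v,1}/\eta_{v,2}$, for $v\in Q\cup\{p\}$, make $R_Q$ a $\Lambda_Q$-algebra, and
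\begin{equation}\label{eq:control}
R_Q\otimes_{W[\Delta_Q]}W[\Delta_{Q'}]=R_{Q'}\qquad(Q'\subset Q).
\end{equation}

We use the modularity lifting theorem of Wiles, Taylor--Wiles and Diamond \cite{Wil,TW,Dia} in its $\Lambda$-adic form. Under (1')--(3'), the universal ring for ordinary deformations of $\bar\rho$ unramified outside a given finite set is finite over the weight algebra, and each of its $\oZ_p$-points comes from an eigenform.

\begin{prop}\label{prop:modular}
The ring $R_Q$ is finite over $\Lambda_Q$. Up to twists by residually trivial characters, the representations given by the points $x:R_Q\to\oZ_p$ are exactly the $\rho_g$ with $g$ locally split and minimal outside $\Sigma\cup Q$. The type of $g$ is $x|_{\Delta_Q}$. If $g$ is classical of level not divisible by $p^{\alpha+1}$, then $v_p(x(T))\geq p^{-\alpha}$.
\end{prop}

\begin{proof}
Twist $\rho_Q$ by the residually trivial character of $G_\Q$, unramified outside $Q\cup\{p\}$, that makes every $\eta_{v,2}$ unramified. The result is ordinary. Since $p$ is odd, the twisting character can be recovered from the determinant, so $R_Q$ is a quotient of an ordinary deformation ring as a $\Lambda$-algebra. This gives finiteness and modularity. Conversely, any $\rho_g$ has a unique residually trivial twist satisfying (i). In the classical case, $x(1+T)$ is an integral power of $1+p$ times a root of unity of order dividing $p^{\alpha-1}$.
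\end{proof}

\subsection{Derivations and presentations}

For an $R_Q$-module $V$ of finite length, the usual description of square-zero deformations gives
\begin{equation}\label{eq:der}
\Der(R_Q,V)\cong H^1_{\cL_Q}(\Q,\ad^0\rho_Q\otimes V).
\end{equation}
Here the local conditions $\cL_Q$ require a class to be diagonal at $p$ and unramified outside $\Sigma\cup Q\cup\{p\}$. The derivations killing $T$ correspond to the conditions $\cL'_Q$, which require in addition that the class be unramified at $p$.

We use Poitou--Tate duality and the Greenberg--Wiles formula \cite[Thm.~2.19]{DDT}:
\begin{equation}\label{eq:GW}
h^1_{\cL}(\Q,Y)-h^1_{\cL^\perp}(\Q,Y^*(1))=\sum_v\bigl(\dim\cL_v-h^0(G_v,Y)\bigr).
\end{equation}
This holds when $Y$ and $Y^*(1)$ have no invariants, which (3') guarantees in all our applications. For $Y=\fg$ the local term at $p$ is $1$ for $\cL_Q$ and $0$ for $\cL_Q'$. It is $1$ at each $q\in Q$, it is $-1$ at $\infty$, and it is $0$ for an unramified condition. By passage to the limit, these statements also hold with coefficients in a local field of characteristic $p$.

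\begin{prop}\label{prop:presentation}
Assume (0)--(4) and $\Sigma=\emptyset$. There is a presentation
\[
R_\emptyset=P/(F_0,\dots,F_d),\qquad P=\Lambda\lb z_1,\dots,z_d\rb,
\]
in which $F_1,\dots,F_d$ form a system of parameters of $P/(p,T)$. For each $Q$, the tuple $\bF=(F_0,\dots,F_d)$ lifts to a tuple $\bF_Q$ in $P[\Delta_Q]$ with $R_Q\cong P[\Delta_Q]/(\bF_Q)$.
\end{prop}

\begin{proof}
We first show that the kernel $\mathfrak k$ of a surjection $W[\Delta_Q]\lb x_1,\dots,x_h\rb\to R_Q$ is generated by $h$ elements. A superfluous variable costs one relation, so we may assume that $h$ is minimal, that is, $h=h^1_{\cL_\emptyset}(\Q,\fg)$. A non-zero linear form on $\mathfrak k/\m\mathfrak k$ defines an extension $R'\to R_Q$ of $W[\Delta_Q]$-algebras with kernel $\F$.

Locally, $\rho_Q$ lifts to $R'$ in the required form. At $p$, lift the diagonal characters, using that the maximal abelian pro-$p$ quotient of $G_p$ is $\Z_p^2$. At $q\in Q$, lift them so that their ratio on inertia is $\Delta_q\to R'^\times$. At the other primes, use $p\nmid\#\bar\rho(I_\ell)$. The local lifts are unique up to the classes allowed by $\cL_\emptyset$. Thus the obstruction to a global lift of this kind lies in the dual of $H^1_{\cL_\emptyset^\perp}(\Q,\fg(1))$, and it depends linearly on the linear form. If it vanished, $R'\to R_Q$ would have a $W[\Delta_Q]$-algebra section, contradicting the minimality of $h$. So $\dim\mathfrak k/\m\mathfrak k\leq h^1_{\cL_\emptyset^\perp}(\Q,\fg(1))$, which equals $h$ by \eqref{eq:GW}.

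Now choose a surjection $P\to R_\emptyset$. Its kernel has $d+1$ generators. Since $R_\emptyset/(p,T)$ is Artinian, prime avoidance lets us make $d$ of them a system of parameters modulo $(p,T)$. By \eqref{eq:control} the surjection lifts to $P[\Delta_Q]\to R_Q$, whose kernel has $d+1$ generators, and their images generate $(\bF)$. Over a local ring, two generating tuples of the same length differ by an invertible matrix. This gives $\bF_Q$.
\end{proof}

\subsection{Finding split Taylor--Wiles primes}

Assume (0)--(4) and put
\[
\Omega_n=\{\sigma\in G_{K(\mu_{p^n})}:\psi^-(\sigma)\neq1\}.
\]
This set is open and stable under conjugation in $G_\Q$. It is non-empty, since otherwise $\psi^-$ would be both fixed and inverted by $c$, against (3). A prime $q\nmid Np$ with Frobenius in $\Omega_n$ is a split Taylor--Wiles prime $\equiv1\pmod{p^n}$.

\begin{lem}\label{lem:cocycle}
Let $L/\Q$ be a Galois extension that is pro-$p$ over $K(\psi^-)$. Let $Y$ be a finite-dimensional representation of $\Gal(L/\Q)$ over a finite or local field of characteristic $p$, and let $\kappa$ be a cocycle with non-zero class in $H^1(\Q,Y(1))$. Then for any $\sigma\in G_\Q$ the elements $\kappa(\tau\sigma)-\kappa(\sigma)$, for $\tau\in G_{L(\mu_{p^n})}$, span a non-zero subrepresentation of $Y(1)$.
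\end{lem}

\begin{proof}
These elements equal $\kappa(\tau)$, so their span is a subrepresentation. The character $\omega$ has order $p-1\geq4$, so it does not factor through the dihedral group $\Gal(K(\psi^-)/\Q)$, nor through $\Gal(L/\Q)$. Hence the central subgroup $\Gal(L(\mu_{p^n})/L)$ of $\Gal(L(\mu_{p^n})/\Q)$ acts on $Y(1)$ by a non-trivial character. Therefore $H^1(\Gal(L(\mu_{p^n})/\Q),Y(1))=0$, and $\kappa$ is non-zero on $G_{L(\mu_{p^n})}$.
\end{proof}

\section{Commutative algebra}

This section contains three lemmas. The first one already yields Theorem \ref{thm:general}.

\subsection{Counting characters}\label{ss:count}

Let $\cQ$ be a set of Taylor--Wiles primes. Suppose that for each finite $Q\subset\cQ$ we are given a complete Noetherian local $W[\Delta_Q]$-algebra $E_Q$ with residue field $\F$, compatibly as in \eqref{eq:control}. We call the family $(E_Q)$ \emph{thin} if
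\begin{enumerate}[label=(\alph*)]
\item $E_\emptyset/p$ is finite, and
\item there are integers $s\geq1$, $j\geq0$ and a complete Noetherian local $\F$-algebra $B$ of dimension $<s+j$ such that, for each $n$, the ring $(E_{Q_n}/p)\lb w_1,\dots,w_j\rb$ is a quotient of $B$ for some set $Q_n\subset\cQ$ of $s$ primes $\equiv1\pmod{p^n}$.
\end{enumerate}
For rational $0<\delta\leq1$, call a character $\chi$ of $\Delta_Q$ \emph{$\delta$-bad} if its reduction modulo $p^\delta$ extends to a ring map $E_Q\to\oZ_p/p^\delta$.

\begin{lem}\label{lem:thin}
Let $(E_Q)$ be thin. There is a constant $e$ with the following property. For each $n$ there are $n'\geq n$ and a character $\chi_n$ of $\Delta_{Q_{n'}}$ of order $p^n$ such that, for all $Q\supset Q_{n'}$, each coset of $\langle\chi_n\rangle$ in the character group of $\Delta_Q$ contains at most $2e^2/\delta$ characters that are $\delta$-bad. In particular, almost all $\chi$ over $\cQ$ are not $\delta$-bad.
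\end{lem}

\begin{proof}
Number the primes of $Q_n$, and view $\bar E_n=E_{Q_n}/p$ as a module over $\F\lb y\rb=\F\lb y_1,\dots,y_s\rb$. Put $\nu=\dim_\F E_\emptyset/p$. Then $\bar E_n$ is generated by $\nu$ elements, and its maximal ideal satisfies $\m^\nu\subset(y)$. By (b),
\[
\binom{i+j-1}{j}\dim_\F\bar E_n/\m^i\leq\dim_\F B/\m_B^{2i}=O(i^{s+j-1}).
\]
Hence $\dim_\F\bar E_n/(y)^i=O(i^{s-1})$, uniformly in $n$. By a diagonal argument there is a finitely generated $\F\lb y\rb$-module $\bar E_\infty$ such that, for each $i$, we have $\bar E_\infty/(y)^i\cong\bar E_n/(y)^i$ for infinitely many $n$. The estimate shows that $\bar E_\infty$ is killed by a non-zero power series.

This series has finitely many prime factors, so it stays non-zero after the substitution $y_s=y_1^{b_s}$ for a large power $b_s$ of $p$. Repeating, we find powers $b_1=1,b_2,\dots,b_s$ of $p$ such that the base change of $\bar E_\infty$ to $\F\lb t\rb$ along
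\[
y_i\longmapsto t^{b_i}=(1+t)^{b_i}-1
\]
has finite dimension $e$. Choose $n'\geq n$ with $\bar E_{n'}/(y)^{e+1}\cong\bar E_\infty/(y)^{e+1}$. The base change of $\bar E_{n'}$ has dimension $e$ modulo $t^{e+1}$, so it has dimension $e$ by Nakayama's lemma. Let $\zeta$ be a primitive $p^n$th root of unity. Define $\chi_n(\gamma_q)=\zeta^{b_q}$, where $b_q=b_i$ for the $i$th prime of $Q_{n'}$ and $b_q=0$ for the other primes.

Let $\chi$ be a character of $\Delta_Q$ and let $\cO=W[\chi]$. Let $E'$ be the base change of $E_Q$ to $\cO[t]/((1+t)^{p^n}-1)$ along $\gamma_q\mapsto\chi(\gamma_q)(1+t)^{b_q}$. Since $\chi$ is trivial modulo $\m_\cO$, the $\cO$-module $E'$ is generated by $e$ elements. So $t$ satisfies in $E'$ a monic polynomial $H\in\cO[t]$ of degree $e$. If $\chi\chi_n^i$ is $\delta$-bad, then $v_p(H(\zeta^i-1))\geq\delta$. Hence $v_p(\zeta^i-1-t_0)\geq\delta/e$ for one of the $e$ roots $t_0$ of $H$. For a given root this holds for at most $2e/\delta$ values of $\zeta^i$, because a root of unity $\zeta'$ of order $p^a>1$ has $v_p(\zeta'-1)=1/\phi(p^a)$.
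\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Put $E_Q=R_Q/(T)$. By Proposition \ref{prop:modular}, condition (a) holds, and the type of a locally split form as in the theorem is $p^{-\alpha}$-bad. By Lemma \ref{lem:thin}, it remains to check (b). This is Kisin's count of framed deformations.

Let $H$ be the finite-dimensional space of classes in $H^1(\Q,\fg(1))$ unramified outside $\Sigma\cup\{p\}$. By (3') there is $s\geq1$ such that, for each $n$, there is a set $Q_n$ of $s$ Taylor--Wiles primes $\equiv1\pmod{p^n}$ outside $\Sigma$ for which $H\to\bigoplus_{q\in Q_n}H^1(G_q,\fg(1))$ is injective. See \cite[Thm.~2.49]{DDT} and \cite[Prop.~3.2.5]{Kis}; the extra condition at $p=5$ in the latter is automatic over $\Q$.

Adding a projective framing at each $\ell\in\Sigma$ replaces $R_{Q_n}$ by $R_{Q_n}\lb w_1,\dots,w_j\rb$, with $j=3\#\Sigma$. This is an algebra over the completed tensor product $R^{\mathrm{loc}}$ of the fixed-determinant lifting rings of the $\bar\rho|_{G_\ell}$. The unrestricted lifting ring at $\ell\neq p$ is $W$-flat of relative dimension $4$ \cite[Thm.~2.5]{Sho}, and fixing the determinant lowers this by one. So $\dim R^{\mathrm{loc}}/p=j$.

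The tangent space of the framed ring relative to $R^{\mathrm{loc}}\lb T\rb$ has dimension
\[
h^1_{\cL}(\Q,\fg)+\sum_{\ell\in\Sigma}h^0(G_\ell,\fg),
\]
where $\cL$ is $\cL'_{Q_n}$ with the zero condition at $\Sigma$. The dual Selmer group vanishes by the choice of $Q_n$, so \eqref{eq:GW} shows that this dimension is $s-1$. Thus (b) holds with $B=(R^{\mathrm{loc}}/p)\lb x_1,\dots,x_{s-1}\rb$. \qed

\subsection{Perturbing an overdetermined system}

We use the theory of reductions of ideals \cite{NR}.

\begin{lem}\label{lem:cone}
Let $B=\Bbbk\lb u_1,\dots,u_d\rb$ with $\Bbbk$ a field. Let $\bF=(F_0,\dots,F_d)$ generate an $\m$-primary ideal $\fa$ of Hilbert--Samuel multiplicity $e(\fa)$. Let $U\subset\Bbbk^{d+1}$ be the image of the differential of $\bF$ at the origin. There is a non-zero homogeneous polynomial $\Phi$ on $\Bbbk^{d+1}/U$ such that
\[
\operatorname{length}B\lb t\rb/(\bF+t\bv)=e(\fa)
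\]
for every $\bv\in B\lb t\rb^{d+1}$ whose constant term $\bv(0)\in\Bbbk^{d+1}$ satisfies $\Phi(\bv(0))\neq0$.
\end{lem}

\begin{proof}
Let $h=d+1-\dim U\geq1$. After a linear change of $\bF$ and a change of variables, we have $F_i\in\m^2$ for $i<h$ and $F_i=u_i$ for $i\geq h$. For $i<h$ put $F_i'=F_i(u_1,\dots,u_{h-1},0,\dots,0)$, so that $F_i'\equiv F_i\pmod{\m\fa}$. The fibre cone of the ideal of $\Bbbk\lb u_1,\dots,u_{h-1}\rb$ generated by these $h$ elements has dimension at most $h-1$. So there is a non-zero form $\Phi$ in the first $h$ coordinates, of some degree $b\geq1$, with $\Phi(\bF)\in\m\fa^b$.

Suppose that $\Phi(\bv(0))\neq0$. After another linear change, $\bv(0)=(1,0,\dots,0)$. Then $\Phi(\bF)$ involves $F_0^b$, so
\[
\fa^b=(F_1,\dots,F_d)\fa^{b-1}+\m\fa^b.
\]
Since $v_0$ is a unit, $B\lb t\rb/(F_0+tv_0)\cong B$. In this ring the other equations become $F_i''=F_i-F_0v_i/v_0$, and $F_i''\equiv F_i\pmod{\m\fa}$. Nakayama's lemma gives $\fa^b=(F_1'',\dots,F_d'')\fa^{b-1}$. So $(F_1'',\dots,F_d'')$ is a parameter ideal with the same multiplicity as $\fa$. As $B$ is Cohen--Macaulay, its colength equals that multiplicity.
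\end{proof}

\subsection{Zeros of a polynomial on an additive group}

\begin{lem}\label{lem:zeros}
Let $\Bbbk$ be a field of characteristic $p$. Let $l_1,\dots,l_h:\F_p^Q\to\Bbbk$ be additive maps such that the functions $l_i^{p^j}$, for $1\leq i\leq h$ and $0\leq j<m$, are linearly independent over $\Bbbk$. If $\Phi$ is a non-zero polynomial of degree $b<p^m$, then $\Phi(l_1,\dots,l_h)$ vanishes on a proportion at most $hb/p^m$ of $\F_p^Q$.
\end{lem}

\begin{proof}
The algebra $\Bbbk[a_q]/(a_q^p-a_q)$ of functions on $\F_p^Q$, filtered by degree, has associated graded algebra $\Bbbk[a_q]/(a_q^p)$. The ideal $(a_q^p)$ is preserved by $\Bbbk$-linear changes of variables. So the monomials with exponents $<p$ in any basis of linear forms are a basis of the functions. Extend the $l_i^{p^j}$ to a basis of linear forms. The resulting monomials are the $l_1^{n_1}\cdots l_h^{n_h}$ with $n_i<p^m$, multiplied by monomials in the remaining forms. Multiplication by $\Phi(l_1,\dots,l_h)$ is injective on the span of those with all $n_i<p^m-b$. Its rank, which is the number of points where the function is non-zero, is therefore at least $(1-b/p^m)^hp^{\#Q}$.
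\end{proof}

\section{The ideal of the CM locus}

From now on we assume (0)--(4) and take $\Sigma=\emptyset$. All sets $Q$ consist of split Taylor--Wiles primes. We fix presentations as in Proposition \ref{prop:presentation} and put $r=\dim_\F X(\psi^-)$.

\subsection{The CM quotient and its conormal module}

Let $\mathsf j=\mathrm{diag}(1,-1)$. The operation $\rho\mapsto\varepsilon_K\cdot\mathsf j\rho\mathsf j^{-1}$ defines a $\Lambda_Q$-algebra involution $\iota$ of $R_Q$. Write $R_Q=R_Q^+\oplus R_Q^-$ for the eigenspaces, and set
\[
J_Q=R_Q^-R_Q,\qquad S_Q=R_Q/J_Q,\qquad\cX_Q=J_Q/J_Q^2.
\]
Let $Z_Q$ be the Galois group of the maximal anti-cyclotomic abelian pro-$p$ extension of $K$ unramified outside $Q\cup\{p\}$, with tautological character $\Theta:G_K\to W\lb Z_Q\rb^\times$.

\begin{lem}\label{lem:CM}
We have $S_Q\cong W\lb Z_Q\rb$, with universal deformation $\Ind_K^\Q(\psi\Theta)$. This ring is finite free over $\Lambda_Q$, and its special fibre is a complete intersection. A point $x$ of $R_Q$ with values in a local field kills $J_Q$ if and only if $\rho_x\simeq\rho_x\otimes\varepsilon$ for some character $\varepsilon\neq1$, and then $\varepsilon=\varepsilon_K$.
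\end{lem}

\begin{proof}
Over $S_Q$ we have $\varepsilon_K\rho=u\rho u^{-1}$ for a lift $u$ of $\mathsf j$. The two eigenlines of $u$ are stable under $G_K$, so $\rho$ is induced from a lift of $\bar\psi$. Conditions (i) and (iii) say exactly that this lift is a specialization of $\psi\Theta$, and (ii) is automatic. Since $p\nmid\#O_K^\times$, class field theory gives an exact sequence
\[
0\to(1+p\Z_p)\times\Delta_Q\to Z_Q\to\mathrm{Cl}(K)\otimes\Z_p\to0.
\]
The first map induces $\Lambda_Q\to S_Q$, up to raising each factor to the power $\pm2$. This proves freeness, with special fibre $\F[\mathrm{Cl}(K)\otimes\Z_p]$.

If $\rho_x\simeq\rho_x\otimes\varepsilon$, then $\varepsilon$ is quadratic and occurs in $\fg$, so $\varepsilon=\varepsilon_K$. As $R_Q$ is generated by traces, we get $x\circ\iota=x$, so $x$ kills $J_Q$. The converse is clear.
\end{proof}

In particular, the eigenform attached to $x:R_Q\to\oZ_p$ has CM if and only if $x(J_Q)=0$. By freeness, the formation of $J_Q$ and $\cX_Q$ commutes with base change on $W[\Delta_Q]$.

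The next lemma is the part of \cite[Thm.~5.4.1]{CWE} that we need. Let $K_\infty^-/K$ be the anti-cyclotomic $\Z_p$-extension, with group $\Gamma$. Let $X_\infty^-(\psi^-)$ be the $\psi^-$-part of the unramified Iwasawa module over $K_\infty^-K(\psi^-)$. We use one input from Iwasawa theory:
\begin{equation}\label{eq:mu}
X_\infty^-(\psi^-)/p\ \text{ is finite.}
\end{equation}
Indeed, this module is a quotient of the $\p$-ramified Iwasawa module. The characteristic ideal of the latter is generated by an anti-cyclotomic Katz $p$-adic $L$-function \cite{Rub,HT}, whose $\mu$-invariant vanishes under (4) \cite{Fin,Hid10}. See \cite[\S\S3.2--3.3]{CWE}.

\begin{lem}\label{lem:conormal}
The module $\cX_\emptyset/p$ is finite. For each $Q$, the $S_Q$-module $\cX_Q$ has a presentation with $r$ generators and $r+1$ relations, given by a matrix $(\beta_{ij})$ with entries in the maximal ideal.
\end{lem}

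\begin{proof}
The involution acts by $-1$ on $\cX_Q$, so $R_Q/J_Q^2=S_Q\oplus\cX_Q$. For an $S_\emptyset$-module $V$ of finite length, $\Hom_{S_\emptyset}(\cX_\emptyset,V)$ is thus the odd part of $\Der(R_\emptyset,V)$. By \eqref{eq:der} and Shapiro's lemma, it is the group of classes in $H^1(K,V\otimes\psi^-\Theta^2)$ that are trivial above $p$ and unramified elsewhere.

For $V=\F$, being trivial above $p$ is the same as being unramified there, by (2). So this group is dual to $X(\psi^-)$, and $\dim_\F\cX_Q\otimes\F=r$. For $V$ a finite quotient of $\F\lb\Gamma\rb$, restriction embeds it in the group of equivariant maps from $X_\infty^-(\psi^-)/p$ to $V\otimes\psi^-\Theta^2$. By \eqref{eq:mu}, its order is bounded independently of $V$. Hence $\cX_\emptyset\otimes\F\lb\Gamma\rb$ is finite. So is $\cX_\emptyset/p$, because $S_\emptyset/p\to\F\lb\Gamma\rb$ has nilpotent kernel.

By Lemma \ref{lem:CM}, the kernel $\mathfrak I$ of $P[\Delta_Q]\to S_Q$ is generated by a regular sequence of length $d$. Thus $\cX_Q=\mathfrak I/(\mathfrak I^2,\bF_Q)$ has $d$ generators and $d+1$ relations. Eliminating superfluous generators gives the claim.
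\end{proof}

\subsection{A square presentation}

The following is a standard argument from the theory of linkage.

\begin{prop}\label{prop:square}
The $\Lambda_Q$-module $J_Q$ is the cokernel of a square matrix. If $r\geq1$, its determinant $\cB_Q$ is not a unit.
\end{prop}

\begin{proof}
Write $\bF_Q=(F_{Q,0},\dots,F_{Q,d})$ and $C=P[\Delta_Q]/(F_{Q,1},\dots,F_{Q,d})$. This is a finite flat complete intersection over $\Lambda_Q$, so $C\cong\Hom_{\Lambda_Q}(C,\Lambda_Q)$ as a $C$-module. The kernel $I$ of $C\to S_Q$ is $\Lambda_Q$-free. The self-duality identifies $\Ann_C(I)$ with $\Hom_{\Lambda_Q}(S_Q,\Lambda_Q)$. Hence $C/\Ann_C(I)\cong\Hom_{\Lambda_Q}(I,\Lambda_Q)$ is free of the same rank as $I$. Since $F_{Q,0}\in I$, we have an exact sequence
\[
C/\Ann_C(I)\xrightarrow{\ F_{Q,0}\ }I\longrightarrow J_Q\longrightarrow0.
\]
If $r\geq1$, then $J_Q\neq0$ by Lemma \ref{lem:conormal}.
\end{proof}

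\begin{cor}\label{cor:levelN}
If $X(\psi^-)\neq0$, then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item there is a locally split eigenform without CM that is minimal at every $\ell\neq p$;
\item $\cX_\emptyset$ is infinite;
\item $R_\emptyset$ has a non-dihedral point over a local field of characteristic $p$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:square}, $J_\emptyset$ does not have finite length. So its support contains a prime $\fP$ with $\dim R_\emptyset/\fP=1$. If $\fP\supset J_\emptyset$, then (ii) holds by Nakayama's lemma. Otherwise (i) or (iii) holds.
\end{proof}

\subsection{Making the conormal module generic}\label{ss:generic}

Suppose that $r\geq1$, and put
\[
E_Q=R_Q/\bigl(\Fitt_{R_Q}(J_Q)+TJ_Q\bigr).
\]
The points of $E_Q$ are the points in the support of $J_Q$ that lie on the CM locus or have $T=0$. These rings are compatible as in \eqref{eq:control}.

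\begin{prop}\label{prop:thin}
The family $(E_Q)$ is thin.
\end{prop}

\begin{proof}
A prime of $E_\emptyset/p$ either contains $T$ or lies in the support of $\cX_\emptyset/p$. In both cases it is maximal, which proves (a). We prove (b) in three steps.

\emph{Step 1: the choice of $Q_n$.} Consider the quotient
\[
A=\F\oplus(\cX_\emptyset\otimes\F)=\F[x_1,\dots,x_r]/(x_1,\dots,x_r)^2
\]
of $R_\emptyset$. It carries the deformation $\rho_A=(1+\sum x_j\kappa_j)\bar\rho$, where the $\kappa_j$ are $\fn$-valued cocycles with independent classes. Let
\[
M=\ft\oplus x_1\fn\oplus\dots\oplus x_r\fn\subset\ad^0\rho_A.
\]
This is the Galois-stable summand fixed by conjugation by $\mathsf j$ composed with $x_j\mapsto-x_j$. It is the extension of $\ft$ by $\fn^r$ with classes $\kappa_j$. A proper subrepresentation mapping onto $\ft$ would split the push-out along some non-zero map $\fn^r\to\fn$, contradicting independence. Dually, every non-zero subrepresentation of $M^*$ contains $\ft^*$.

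Let $Y$ be $M^*$ or $\ft^*$. For $\sigma\in\Omega_n$, the line $\ft^*$ is the generalized $1$-eigenspace of $\sigma$ on $Y$, so it is not contained in $(\sigma-1)Y$. By Lemma \ref{lem:cocycle}, each cocycle $\kappa$ with non-zero class in $H^1(\Q,Y(1))$ therefore has $\kappa(\sigma)\notin(\sigma-1)Y(1)$ for some $\sigma\in\Omega_n$. The classes unramified outside $Np$ form a finite-dimensional space. So Chebotarev's theorem gives $s$, independent of $n$, and a set $Q_n$ of $s$ primes with Frobenius in $\Omega_n$, such that no non-zero such class is trivial at all primes of $Q_n$, for either $Y$.

\emph{Step 2: $T$ and the $\beta_{ij}$ are independent parameters.} Let $Q=Q_n$. The dual Selmer groups of $\ft$ and $M$ vanish, and $M$ has an $r$-dimensional space of invariants under complex conjugation. So \eqref{eq:GW} gives
\[
h^1_{\cL_Q}(\Q,\ft)=s+1,\qquad h^1_{\cL'_Q}(\Q,M)=s-r.
\]
By \eqref{eq:der}, the first group is $\Der(S_Q,\F)$. The second is the space of $\iota$-equivariant derivations $R_Q\to A$ that kill $T$. Such a derivation factors through $R_Q/J_Q^2=S_Q\oplus\cX_Q$. It consists of $\xi\in\Der(S_Q,\F)$ with $\xi(T)=0$, together with arbitrary images in $\bigoplus\F x_j$ of the $r$ generators of $\cX_Q$. The relations of $\cX_Q$ impose exactly the conditions $\xi(\beta_{ij})=0$. Hence
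\[
\dim\{\xi:\xi(T)=0,\ \xi(\beta_{ij})=0\text{ for all }i,j\}=s-r-r^2.
\]
This has codimension $1+r(r+1)$ in $\Der(S_Q,\F)$. So $T$ and the $r(r+1)$ elements $\beta_{ij}$ are part of a set of $s+1$ generators of the maximal ideal of $S_Q/p$.

\emph{Step 3: the dimension count.} Lift the generators of $\cX_Q$ to generators $x_j$ of $J_Q$. Since $J_Q^2=\sum J_Qx_j$, we can lift the $\beta_{ij}$ to $R_Q$ so that $\sum_j\beta_{ij}x_j=0$ for all $i$. The $r\times r$ minors of $\beta$ then lie in $\Fitt(J_Q)$. Thus $E_Q/p$ is a quotient of
\[
B=\F\lb T,\beta_{ij},t_1,\dots,t_{s-r-r^2},x_1,\dots,x_r\rb\big/\bigl(\beta x,\ Tx,\ r\times r\text{ minors of }\beta\bigr),
\]
where all symbols now denote variables. This ring does not depend on $n$. Its locus $x=0$ has dimension $s-1$, since the maximal minors of a generic $(r+1)\times r$ matrix vanish in codimension $2$. Where $x\neq0$ we have $T=0$ and $r+1$ independent linear conditions on $\beta$, so the dimension is $s+r-(r+1)=s-1$. Hence (b) holds with $j=0$.
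\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
If $r=0$, then $J_Q=0$ and there is nothing to prove. Let $r\geq1$. A counterexample of type $\chi$ gives a point $x:R_Q\to\oZ_p$ with $x(J_Q)\neq0$ and $v_p(x(T))\geq p^{-\alpha}$. The Fitting ideal annihilates $J_Q$, so $x$ kills it. Therefore $\chi$ is $p^{-\alpha}$-bad for $(E_Q)$, and Lemma \ref{lem:thin} applies.
\end{proof}

\section{Construction of locally split eigenforms}

In this section we compute the $\mu$-invariant of most specializations of $\cB_Q$, and deduce Theorems \ref{thm:proportion} and \ref{thm:main}.

\subsection{Components of characteristic $p$}\label{ss:charp}

Assume $r\geq1$. The ring $R_\emptyset/p$ is finite over $\F\lb T\rb$, so it has finitely many primes not containing $T$. Let $\mathcal P$ be the set of those that do not contain $J_\emptyset$. It may be empty.

Fix $\fP\in\mathcal P$, with residue field $\Bbbk$, a finite extension of $\F(\!(T)\!)$. The completion of $P/p$ at $\fP$ is isomorphic to $\Bbbk\lb u_1,\dots,u_d\rb$, and $\bF$ generates an ideal primary to its maximal ideal. Let $e_\fP$, $U$ and $\Phi_\fP$ be the multiplicity, the subspace and the form given by Lemma \ref{lem:cone}. They do not depend on $Q$. For $q\in Q$, let $\bv_q=\bv_{q,\fP}\in\Bbbk^{d+1}$ be the coefficient of $y_q$ in the linear part of $\bF_Q$ modulo $p$, evaluated at $\fP$.

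\begin{prop}\label{prop:offcone}
Given $n\geq1$ and $\epsilon>0$, there is a finite set $Q_\fP$ of split Taylor--Wiles primes $\equiv1\pmod{p^n}$ such that, for all $Q\supset Q_\fP$, the proportion of $a\in\F_p^Q$ with $\Phi_\fP(\sum_qa_q\bv_q)=0$ is less than $\epsilon$.
\end{prop}

\begin{proof}
Let $\rho$ be the representation over $\Bbbk$ attached to $\fP$. Put $V=\ad^0\rho$ and $H=H^1_{\cL_\emptyset^\perp}(\Q,V(1))$.

\emph{Step 1: the vectors $\bv_q$ in terms of $H$.} Since $\Der(\Bbbk,\Bbbk)$ is one-dimensional, the $(d+1)$-dimensional space $\Der(P,\Bbbk)$ maps onto the tangent space of $P/p$ at $\fP$. So $U$ is the image of the map $D\mapsto D\bF$ on $\Der(P,\Bbbk)$. By \eqref{eq:der} and \eqref{eq:GW},
\[
h:=\dim\Bbbk^{d+1}/U=\dim\Der(R_\emptyset,\Bbbk)=\dim H.
\]
The presentation of $R_Q$ shows that the image of $\Der(R_Q,\Bbbk)\to\Bbbk^Q$, $D\mapsto(Dy_q)_q$, is the space of $a$ with $\sum a_q\bv_q\in U$.

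Duality gives a second description of this image. For $\sigma\in\Omega_n$, choose an eigenbasis of $\rho(\sigma)$ whose first eigenvalue lifts $\bar\psi(\sigma)$. Let $\lambda_\sigma:V\to\Bbbk$ be the difference of the diagonal entries in this basis. The local Tate pairing at $q$ of $D$ with $\kappa\in H$ is $Dy_q\cdot\ev_q(\kappa)$, where $\ev_q(\kappa)$ equals $\lambda_\sigma(\kappa(\sigma))$ at a Frobenius element $\sigma$, up to a constant in $\F_p^\times$. By Poitou--Tate duality, the image above is the annihilator of $\ev(H)\subset\Bbbk^Q$. Comparing the two descriptions, we get
\begin{equation}\label{eq:ev}
\ev(H)=\bigl\{(l(\bv_q))_q: l\in(\Bbbk^{d+1}/U)^*\bigr\}.
\end{equation}

\emph{Step 2: Frobenius twists.} The representation $V$ is absolutely irreducible. Otherwise, being self-dual of dimension $3$, it would contain a stable line after a finite extension of scalars. Then $\rho$ would be isomorphic to a non-trivial twist of itself, contrary to Lemma \ref{lem:CM}. Let $V_j$ be the base change of $V$ along the $p^j$th power map of $\Bbbk$. Some element of $I_p$ acts on $V_j$ with eigenvalues $1$ and $(1+T)^{\pm p^j}$ for all $j$. So the $V_j$ are pairwise non-isomorphic.

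Fix $m$ with $h\deg\Phi_\fP<\min(1,\epsilon)\,p^m$, and put $Y=\bigoplus_{j<m}V_j$. Let $\kappa=(\kappa_j)$ be a non-zero element of the space
\[
H_m=\bigoplus_{j<m}H\otimes_{\Bbbk,\,p^j}\Bbbk\subset H^1(\Q,Y(1)).
\]
Every non-zero subrepresentation of $Y$ contains some $V_j$. Hence the sum of the base changes $\lambda_{\sigma,j}:V_j\to\Bbbk$ of $\lambda_\sigma$ is non-zero on it. By Lemma \ref{lem:cocycle}, applied to the field cut out by $V$, the continuous function
\[
\sigma\longmapsto\sum_{j<m}\lambda_{\sigma,j}(\kappa_j(\sigma))
\]
is not identically zero on $\Omega_n$. Conjugating $\sigma$ multiplies its value by an element of $\F_p^\times$. So, by Chebotarev's theorem, it is non-zero at some Frobenius element. As $H_m$ is finite-dimensional, a finite set $Q_\fP$ of primes detects all its non-zero elements in this way.

\emph{Step 3: conclusion.} Let $Q\supset Q_\fP$. Step 2 says that $\ev(H)$ has dimension $h$, and that the coordinatewise $p^j$th powers, for $j<m$, of a basis of $\ev(H)$ are linearly independent. By \eqref{eq:ev}, the $h$ coordinates of the map $a\mapsto\sum a_q\bv_q\in\Bbbk^{d+1}/U$ satisfy the hypothesis of Lemma \ref{lem:zeros}. That lemma finishes the proof.
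\end{proof}

\subsection{The $\mu$-invariant and the constant term}

Put
\[
\mu_0=\sum_{\fP\in\mathcal P}[\Bbbk(\fP):\F(\!(T)\!)]\,e_\fP,\qquad D_0=[\F:\F_p]\,\frac{\mu_0(\mu_0+1)}2.
\]
Let $n$ satisfy $\phi(p^n)>\mu_0$, and let $Q$ consist of primes $\equiv1\pmod{p^n}$. Let $\zeta$ be a primitive $p^n$th root of unity, $\cO=W[\zeta]$ and $\pi=\zeta-1$. Then $\cO/p=\F[t]/(t^{\phi(p^n)})$, with $t$ the image of $\pi$. Write the characters $\chi:\Delta_Q\to\mu_{p^n}$ as $\chi(\gamma_q)=\zeta^{a_q}$ with $0\leq a_q<p^n$. A subscript $\chi$ denotes base change along $\chi:W[\Delta_Q]\to\cO$. Thus $\cB_\chi\in\cO\lb T\rb$.

\begin{lem}\label{lem:mu}
If $\Phi_\fP(\sum_qa_q\bv_{q,\fP})\neq0$ for all $\fP\in\mathcal P$, then $\pi^{\mu_0}$ exactly divides $\cB_\chi$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:square}, the exponent of $\pi$ in $\cB_\chi$ is the length of $J_\chi$ localized at the prime $(\pi)$ of $\cO\lb T\rb$. The primes of $R_\chi$ above $(\pi)$ are the primes of $R_\chi/\pi=R_\emptyset/p$ not containing $T$. At a prime of this kind containing $J_\emptyset$, the module $J_\chi$ vanishes by Nakayama's lemma, because $\cX_\emptyset/p$ is finite. At $\fP\in\mathcal P$ we have $(J_\chi)_\fP=(R_\chi)_\fP$. So it suffices to show that this ring has length $e_\fP$.

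Since $\chi(y_q)\equiv a_q\pi\pmod{\pi^2}$, we have
\[
(R_\chi/p)_\fP\cong\Bbbk\lb u_1,\dots,u_d,t\rb/(\bF+t\bv,\ t^{\phi(p^n)}),\qquad\bv(0)=\sum_qa_q\bv_{q,\fP}.
\]
By Lemma \ref{lem:cone} and the inequality $e_\fP<\phi(p^n)$, this ring has length $e_\fP$ and is killed by $t^{e_\fP}$. So in $(R_\chi)_\fP$ we have $\pi^{e_\fP}\in(p)\subset(\pi^{e_\fP+1})$. This forces $\pi^{e_\fP}=0$, hence $p=0$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:warning}
For a proportion at least $p^{-D_0}$ of the characters $\chi:\Delta_Q\to\mu_{p^n}$, the constant term $\cB_\chi(0)$ is divisible by $\pi^{\mu_0+1}$.
\end{lem}

\begin{proof}
As $\cB_Q$ is not a unit, its reduction modulo $(p,T)$ is a polynomial in the $y_q$ without constant term. We substitute $y_q=\sum_{j\geq1}\binom{a_q}{j}t^j$ and work in $\cO/\pi^{\mu_0+1}=\F[t]/(t^{\mu_0+1})$. By Lucas's theorem, $\binom{a_q}{j}$ modulo $p$ is a polynomial of degree at most $j$ in the base $p$ digits of $a_q$. So the coefficient of $t^j$ in $\cB_\chi(0)$ is a polynomial over $\F$ of degree at most $j$ in the $n\#Q$ digits. The coefficient of $t^0$ is zero.

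The divisibility is thus a system of polynomial equations over $\F_p$ whose degrees sum to at most $D_0$. It has the solution $a=0$. By Warning's second theorem \cite{War}, a solvable system of this kind in $n\#Q$ variables has at least $p^{n\#Q-D_0}$ solutions.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:proportion}]
Put $\epsilon_0=p^{-D_0}/2$. Let $e$ be the constant of Lemma \ref{lem:thin} for the family of Proposition \ref{prop:thin}. Take $n$ so large that $\phi(p^n)>\mu_0$ and $2e^2/p^n<\epsilon_0/2$. Let $Q_0$ be the union of the set $Q_{n'}$ of Lemma \ref{lem:thin} and the sets $Q_\fP$ of Proposition \ref{prop:offcone}, the latter taken with $\epsilon=\epsilon_0/(2\#\mathcal P)$. Let $Q\supset Q_0$ be as in the theorem.

The characters $\Delta_Q\to\mu_{p^n}$ form a union of cosets of $\langle\chi_n\rangle$, so a proportion less than $\epsilon_0/2$ of them are $1$-bad. The hypothesis of Lemma \ref{lem:mu} fails for a proportion less than $\epsilon_0/2$. By Lemma \ref{lem:warning}, a proportion at least $\epsilon_0$ therefore satisfy all of the following:
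\[
\chi\text{ is not $1$-bad},\qquad\pi^{\mu_0}\,\|\,\cB_\chi,\qquad\pi^{\mu_0+1}\mid\cB_\chi(0).
\]

Fix such a $\chi$. By Weierstrass preparation, $\cB_\chi$ has a zero $T_0$ in the maximal ideal of $\oZ_p$. The fibre of $J_\chi$ over $\oQ_p$ at $T_0$ is non-zero. As $R_\chi$ is finite over $\cO\lb T\rb$, there is a point $x:R_Q\to\oZ_p$ above $(\chi,T_0)$ in the support of $J_Q$. It kills $\Fitt(J_Q)$. If it also killed $J_Q$, it would factor through $E_Q$, and $\chi$ would be $1$-bad. So $x(J_Q)\neq0$. By Proposition \ref{prop:modular} and Lemma \ref{lem:CM}, the point $x$ comes from a locally split eigenform of type $\chi$ that is minimal outside $Q$ and does not have CM.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X(\psi^-)\neq0$. Split Taylor--Wiles primes are neutral, so the eigenforms of Theorem \ref{thm:proportion} violate (ii). As $Q$ grows they have infinitely many types. A twist that preserves $\bar\rho$ is residually trivial on $G_K$, so it preserves the type. This gives the last assertion as well.

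Conversely, let $g$ violate (ii). Then $\rho_g|_{G_K}$ is irreducible. By Ribet's lemma \cite[Prop.~2.1]{Rib}, it has a stable lattice whose reduction is a non-split extension of $\bar\psi^c$ by $\bar\psi$. After enlarging $\F$, this gives a non-zero class $\kappa\in H^1(K,\bar\psi^-)$.

At a prime above $p$, the representation is a sum of two residually distinct characters. So every stable lattice splits, and $\kappa$ is trivial there. Where $g$ is minimal, inertia acts through a group of order prime to $p$, so $\kappa$ is unramified. At a prime $\mathfrak l$ above a neutral prime, $H^2(G_{\mathfrak l},\bar\psi^-)=0$ by local duality. Then $h^1=h^0$ by the local Euler characteristic formula, so every local class is unramified. Thus $\kappa$ is unramified everywhere. Its restriction to $K(\psi^-)$ is non-zero, and so $X(\psi^-)\neq0$.
\end{proof}

\end{document}
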